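\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem*{thmintro}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\model}[1]{%
\begin{tikzpicture}[scale=.4,baseline=(current bounding box.center)]
\foreach \x in {-1,0,1} \foreach \y in {-1,0,1} \fill(\x,\y) circle[radius=2pt];
\draw[thick,->](0,0)--(-1,1);
\draw[thick,->](0,0)--(1,-1);
\foreach \x/\y in {#1} \draw[thick,->](0,0)--(\x,\y);
\end{tikzpicture}}

\begin{document}
\title[Genus zero walks: a short proof]{Genus zero walks in the quarter plane:\\ a short proof of differential transcendence}
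\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dreyfus, Hardouin, Roques and Singer that the generating series of weighted genus zero walks in the quarter plane are differentially transcendental. A comparison of two radii of convergence replaces the study of orbits of poles. The proof treats all models at once, and the length parameter need not be transcendental.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A central problem in the enumeration of walks confined to a quadrant is to decide which generating series satisfy a differential equation. For the models whose kernel curve has genus zero, it was solved by Dreyfus, Hardouin, Roques and Singer \cite{DHRS20}. This paper gives a simpler proof of their theorem.

Fix nonnegative real weights $d_{i,j}$, for $(i,j)\in\{0,\pm1\}^2$, with sum $1$. We consider the walks that begin at the origin, use the steps $(i,j)$ with $d_{i,j}>0$, and never leave $\Z_{\geq0}^2$. Each walk is counted with the product of the weights of its steps. Writing $q_{i,j,k}$ for the total weight of those of length $k$ that end at $(i,j)$, we set
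$$
Q(x,y,t):=\sum_{i,j,k\geq0}q_{i,j,k}\,x^iy^jt^k .
$$
For a fixed value of $t$, this series is \emph{$x$-differentially algebraic} if $Q,\partial_xQ,\partial_x^2Q,\dots$ are algebraically dependent over $\C(x,y)$, and \emph{$x$-differentially transcendental} otherwise. The same terms are used for $y$, and for series in one variable over the field of rational functions in that variable.

We begin with some background. Bousquet-M\'elou and Mishna \cite{BMM10} reduced the classification of the unweighted models to 79 cases. The kernel curve has genus one in 74 of them; see \cite{BBMR21,DHRS18} for their differential properties. The remaining five, of genus zero, have the following step sets:
\begin{equation}\label{eq:steps}\tag{S}
\model{0/1}\qquad\model{1/1}\qquad\model{0/1,1/1}\qquad\model{0/1,1/1,1/0}\qquad\model{0/1,1/0}
\end{equation}
For these five, $Q(1,1,t)$ is not holonomic, by the work of Mishna and Rechnitzer \cite{MR09} and of Melczer and Mishna \cite{MM14}. The theorem of \cite{DHRS20} states that, for any positive rational weights on these steps and any transcendental $t\in(0,1)$, the series $Q$ is $x$- and $y$-differentially transcendental. Its proof derives a $q$-difference equation, applies a theorem of Ishizaki \cite{Ish98}, and then excludes rational solutions. This last step requires locating the poles of a function on the kernel curve, separating their orbits by expansions in $t$, and discussing several cases according to the step set. The expansions are the reason why $t$ must be transcendental.

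Two later works revisit the theorem. Bostan, Di Vizio and Raschel \cite{BDVR25} remove the hypothesis of transcendence for the unweighted models, and for the weighted models with three steps. They also treat the critical value of $t$, which we do not consider. Bonnet \cite{Bon26} solves the more general problem of walks with interacting boundaries. He too takes $t$ transcendental, and he compares orbits of poles by means of valuations.

Up to the exchange of $x$ and $y$, the weighted models supported on \eqref{eq:steps}, with an arbitrary weight $d_{0,0}\geq 0$, are those for which
\begin{equation}\label{eq:G}\tag{G}
d_{-1,0}=d_{0,-1}=d_{-1,-1}=0,\qquad d_{-1,1}d_{1,-1}>0,\qquad d_{0,1}+d_{1,0}+d_{1,1}>0 .
\end{equation}
We prove the following.

\begin{thmintro}
Assume that the weights satisfy \eqref{eq:G}, and let $t$ be a real number such that
$$
0<t<t_c:=\frac{1}{d_{0,0}+2\sqrt{d_{-1,1}d_{1,-1}}}.
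$$
Then $Q(x,y,t)$ is $x$- and $y$-differentially transcendental.
\end{thmintro}

Since $d_{0,0}+2\sqrt{d_{-1,1}d_{1,-1}}\leq d_{0,0}+d_{-1,1}+d_{1,-1}<1$, we have $t_c>1$. The statement thus covers every $t\in(0,1]$ and contains the theorem of \cite{DHRS20}.

Our strategy is to use the fact that the coefficients of $Q$ are nonnegative. If $Q(x,0,t)$ is differentially algebraic, then $Q(x,0,t)$ and $Q(0,y,t)$ are both rational. Their radii of convergence $R_1$ and $R_2$ are then poles. The formula for the product of the roots of a quadratic equation gives two inequalities between these radii, and their sum reads
$$
\frac{d_{0,1}}{R_1}+\frac{d_{1,0}}{R_2}+2d_{1,1}\leq0,
$$
which contradicts \eqref{eq:G}. No orbit of poles has to be computed, and no case has to be treated separately.

This comparison of radii (Proposition~\ref{prop:radii}) is the new step. Its closest antecedent is an argument of Bousquet-M\'elou and Petkov\v{s}ek \cite{BMP03} for the knight's walk, in which a singularity of extremal modulus is transported by the roots of the kernel. The reduction to rational functions is known in substance. The parametrization and the $q$-difference equation come from \cite[Chapter~6]{FIM17} and \cite{DHRS20}. Reciprocals of the roots of the kernel are used in \cite{MR09,MM14}, and a reduction to decoupling equations by symmetry appears in \cite{Bon26}. We include short proofs of all that we need, Ishizaki's theorem among them, so that the paper relies only on basic algebra and complex analysis.

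The paper has three sections. Section~\ref{sec1} sets up the functional equation and parametrizes the kernel curve. Section~\ref{sec2} shows that differential algebraicity forces rationality. Section~\ref{sec3} rules out rationality and completes the proof.

\section{Genus zero models: functional equation and kernel curve}\label{sec1}

In this section, we collect the properties of $Q$ and of its kernel that will be used later.

\begin{assumption}\label{ass}
Throughout the paper, the weights satisfy \eqref{eq:G} and $t\in(0,t_c)$ is fixed.
\end{assumption}

This assumption is symmetric in $x$ and $y$. We omit $t$ from the notation and write
$$
a:=d_{-1,1},\qquad c:=d_{1,-1},\qquad \tau:=\frac1t-d_{0,0}.
$$
The inequality $t<t_c$ means that $\tau>2\sqrt{ac}$.

\subsection{The functional equation}

Let $S(x,y):=\sum d_{i,j}x^iy^j$, and define the \emph{kernel} and the two boundary series by
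$$
K(x,y):=xy\bigl(1-tS(x,y)\bigr),\qquad F(x):=tc\,x^2Q(x,0),\qquad G(y):=ta\,y^2Q(0,y).
$$

\begin{lem}\label{lem:basic}
The series $Q(x,y)$ converges near $(0,0)$ and satisfies
\begin{equation}\label{eq:kernel}
K(x,y)Q(x,y)=xy-F(x)-G(y).
\end{equation}
The series $F$ and $G$ have nonnegative coefficients, and neither is a polynomial.
\end{lem}

\begin{proof}
For $x,y>0$, forgetting the quadrant constraint gives $Q(x,y)\leq\sum_{k}t^kS(x,y)^k$. This sum is finite at $(\varepsilon\sqrt a,\varepsilon\sqrt c)$ for small $\varepsilon>0$, because $S(\varepsilon\sqrt a,\varepsilon\sqrt c)=1/t_c+O(\varepsilon)$.

A nonempty walk is a shorter walk followed by one step. The only forbidden steps are $(1,-1)$ from the $x$-axis and $(-1,1)$ from the $y$-axis. Hence
$$
Q(x,y)=1+tS(x,y)Q(x,y)-tc\,\frac xy\,Q(x,0)-ta\,\frac yx\,Q(0,y),
$$
which is \eqref{eq:kernel} divided by $xy$.

Finally, some step $(i,j)\in\{(0,1),(1,0),(1,1)\}$ has positive weight. Taking it $n$ times, and then taking $(1,-1)$ exactly $nj$ times, leads to $(n(i+j),0)$. So $F$ has infinitely many positive coefficients, and so has $G$ by symmetry.
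\end{proof}

\subsection{Parametrization of the kernel curve}

In reciprocal coordinates the kernel curve is a hyperbola. Indeed, $K(x,y)=-t\,x^2y^2P(1/x,1/y)$, where
$$
P(u,v):=au^2-\tau uv+cv^2+d_{0,1}u+d_{1,0}v+d_{1,1}.
$$
Since $\tau>2\sqrt{ac}$, there is a unique $\lambda\in(0,1)$ such that $\tau=\sqrt{ac}\,(\lambda+\lambda^{-1})$. Any formula containing $\lambda^{\pm1}$ is asserted for both signs.

\begin{prop}\label{prop:param}
There are real numbers $u_0,v_0$ and $\rho>0$ such that the Laurent polynomials
$$
u(s):=u_0+\frac{\rho}{\sqrt a}\Bigl(s+\frac1s\Bigr),\qquad v(s):=v_0+\frac{\rho}{\sqrt c}\Bigl(s+\frac1s\Bigr)
$$
satisfy $P\bigl(u(s),v(\lambda^{\pm1}s)\bigr)=0$. Moreover,
\begin{equation}\label{eq:vieta}
\begin{aligned}
c\,v(\lambda s)\,v(\lambda^{-1}s)&=a\,u(s)^2+d_{0,1}u(s)+d_{1,1},\\
a\,u(\lambda s)\,u(\lambda^{-1}s)&=c\,v(s)^2+d_{1,0}v(s)+d_{1,1}.
\end{aligned}
\end{equation}
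\end{prop}

\begin{proof}
The gradient of $P$ vanishes at the point with coordinates
$$
u_0:=\frac{2c\,d_{0,1}+\tau d_{1,0}}{\tau^2-4ac},\qquad v_0:=\frac{2a\,d_{1,0}+\tau d_{0,1}}{\tau^2-4ac}.
$$
The value of $P$ there is $\kappa:=d_{1,1}+\frac12(d_{0,1}u_0+d_{1,0}v_0)$, which is positive by \eqref{eq:G}. Thus
$$
P\Bigl(u_0+\frac{\rho A}{\sqrt a},\,v_0+\frac{\rho B}{\sqrt c}\Bigr)=\kappa+\rho^2(A-\lambda B)(A-\lambda^{-1}B).
$$
For $A=s+1/s$ and $B=\lambda s+1/(\lambda s)$, the last two factors are $(1-\lambda^2)s$ and $(1-\lambda^{-2})/s$. Their product is $-(\lambda^{-1}-\lambda)^2$, and the same is true with $\lambda^{-1}$ in place of $\lambda$. It therefore suffices to take $\rho:=\sqrt\kappa/(\lambda^{-1}-\lambda)$.

Now $v(\lambda s)$ and $v(\lambda^{-1}s)$ are two distinct roots in $\C(s)$ of the quadratic polynomial $P(u(s),\cdot)$. Computing their product gives the first line of \eqref{eq:vieta}. Likewise, $u(\lambda^{\pm1}s)$ are the two roots of $P(\cdot,v(s))$, which gives the second.
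\end{proof}

\section{A $q$-difference equation and a differential transcendence criterion}\label{sec2}

The goal of this section is to prove that $F$ can be differentially algebraic only if $F$ and $G$ are rational.

\subsection{The functional equation on the curve}

Put $X:=1/u$ and $Y:=1/v$. These rational functions vanish at $0$ and at $\infty$, and they are invariant under $s\mapsto1/s$. The functions
$$
f(s):=F(X(s)),\qquad g(s):=G(Y(s))
$$
are holomorphic near $0$. By Proposition~\ref{prop:param}, we have $K(X(s),Y(\lambda^{\pm1}s))=0$. So \eqref{eq:kernel} gives, for $s$ near $0$,
\begin{equation}\label{eq:pair}
f(s)+g(\lambda^{\pm1}s)=X(s)\,Y(\lambda^{\pm1}s).
\end{equation}
Let $q:=\lambda^2\in(0,1)$. Subtracting the equation with sign $+$ at $s$ from the equation with sign $-$ at $qs$, we eliminate $g$:
\begin{equation}\label{eq:qdiff}
f(qs)-f(s)=\bigl(X(qs)-X(s)\bigr)Y(\lambda s).
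\end{equation}

\subsection{From differential algebraicity to rationality}

Let $\sigma$ be the automorphism $h(s)\mapsto h(qs)$ of the field $\C((s))$, and let $\delta:=s\,\frac{d}{ds}$. These operators commute. Since $\sigma$ multiplies $s^n$ by $q^n$, it fixes only the constants.

The next statement is a special case of Ishizaki's theorem \cite{Ish98}; see \cite{HS08} for a Galoisian proof. We prove it by the classical method of a minimal relation, which goes back to the work of H\"older and Ostrowski on the Gamma function \cite{Hol87,Ost19}.

\begin{prop}\label{prop:ishizaki}
Let $h$ be holomorphic near $0$, and suppose that $b:=\sigma h-h$ is a rational function bounded near $\infty$. If $h,\delta h,\dots,\delta^nh$ are algebraically dependent over $\C(s)$ for some $n$, then $h$ is rational.
\end{prop}

\begin{proof}
Write $\mathbf h:=(h,\delta h,\dots,\delta^nh)$. For $W\in\C(s)[Z_0,\dots,Z_n]$, define $W^*$ by applying $\sigma$ to the coefficients of $W$ and then replacing each $Z_j$ by $Z_j+\delta^jb$. As $\sigma\delta^jh=\delta^jh+\delta^jb$, we have $W^*(\mathbf h)=\sigma(W(\mathbf h))$.

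Order the monomials by total degree and then lexicographically. Among the nonzero $W$ with $W(\mathbf h)=0$, choose one with the least leading monomial, and make it monic. Then $W^*$ also vanishes at $\mathbf h$ and has the same leading term, so $W^*=W$ by minimality.

The operation $*$ commutes with each $\partial/\partial Z_j$. Since $W$ is not constant, a suitable partial derivative of $W$ of order $\deg W-1$ is a polynomial $L=\sum_jc_jZ_j+r$ of degree exactly one, and $L^*=L$. It follows that $\sigma$ fixes each $c_j$ and fixes $L(\mathbf h)$. All of these are therefore constants, and we obtain
\begin{equation}\label{eq:linear}
\sum_{j=0}^nc_j\,\delta^jh\in\C(s),\qquad\text{with } c_j\in\C\text{ not all zero.}
\end{equation}

The equation $h(s)=h(qs)-b(s)$ continues $h$ meromorphically to $\C$. Each nonzero pole of $h$ is a pole of the sum in \eqref{eq:linear}, because the highest derivative that occurs has a pole of strictly larger order than the others. So $h$ has finitely many poles.

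Choose $R$ and $M$ such that $h$ is holomorphic and $|b|\leq M$ on $|s|\geq R$, and $|h|\leq M$ on $R\leq|s|\leq R/q$. By induction on $k$, the same equation gives $|h|\leq(k+1)M$ on $Rq^{-k}\leq|s|\leq Rq^{-k-1}$. Thus $h(s)=O(\log|s|)$ at infinity. Hence $\infty$ is not an essential singularity, and $h$ is rational.
\end{proof}

\begin{thm}\label{thm:criterion}
If $F$ is differentially algebraic over $\C(x)$, then $F$ and $G$ are rational.
\end{thm}

\begin{proof}
By the chain rule, $F^{(j)}\circ X=\bigl((\delta X)^{-1}\delta\bigr)^jf$. So the functions $F^{(j)}\circ X$, for $j\leq n$, are obtained from the $\delta^jf$ by an invertible triangular matrix over $\C(s)$. A differential equation for $F$ therefore makes the $\delta^jf$ algebraically dependent over $\C(s)$. By \eqref{eq:qdiff} and Proposition~\ref{prop:ishizaki}, $f$ is rational. By \eqref{eq:pair}, so is $g$, and \eqref{eq:pair} holds in $\C(s)$.

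Since $X$ and $Y$ are invariant under $s\mapsto1/s$, the pair $\bigl(f(1/s),g(1/s)\bigr)$ also solves \eqref{eq:pair}; the substitution only exchanges the two signs. Hence the differences $\varphi(s):=f(s)-f(1/s)$ and $\psi(s):=g(s)-g(1/s)$ satisfy
$$
\varphi(s)+\psi(\lambda^{\pm1}s)=0 .
$$
Comparing the two signs gives $\sigma\psi=\psi$, so $\psi$ is constant. As $\psi(1/s)=-\psi(s)$, we get $\psi=0$, and then $\varphi=0$. Thus $f$ and $g$ lie in the fixed field of $s\mapsto1/s$, which is $\C(s+1/s)=\C(X)=\C(Y)$. This means that $F$ and $G$ are rational.
\end{proof}

\section{Differential transcendence: proof of the main result}\label{sec3}

We now prove the Main Theorem, in the following more complete form.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, the series $Q(x,0)$ and $Q(0,y)$ are differentially transcendental over $\C(x)$ and $\C(y)$ respectively, and $Q(x,y)$ is $x$- and $y$-differentially transcendental.
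\end{thm}

In view of Theorem~\ref{thm:criterion}, the main task is to exclude rationality.

\subsection{The dominant poles of $F$ and $G$}

\begin{prop}\label{prop:radii}
The series $F$ and $G$ are not both rational.
\end{prop}

\begin{proof}
Suppose that they are, so that \eqref{eq:pair} is an identity in $\C(s)$. By Lemma~\ref{lem:basic}, neither is a polynomial, so both have poles in $\C$. Let $R_1,R_2>0$ be the least moduli of the poles of $F$ and $G$, that is, their radii of convergence.

The point $R_1$ is itself a pole of $F$. This is Pringsheim's theorem, which is immediate here: if $z$ is a pole of modulus $R_1$, then $F(\theta R_1)\geq|F(\theta z)|\to\infty$ as $\theta\to1^-$, because the coefficients of $F$ are nonnegative.

Choose $s_0\in\C^*$ with $u(s_0)=1/R_1$. By \eqref{eq:vieta},
\begin{equation}\label{eq:product}
c\,v(\lambda s_0)\,v(\lambda^{-1}s_0)=\frac{a}{R_1^2}+\frac{d_{0,1}}{R_1}+d_{1,1}>0 .
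\end{equation}
In particular, both values $Y(\lambda^{\pm1}s_0)$ are finite. So the right-hand side of \eqref{eq:pair} is finite at $s_0$, whereas $f=F\circ X$ has a pole there. Consequently, both values $Y(\lambda^{\pm1}s_0)$ are poles of $G$, and therefore $|v(\lambda^{\pm1}s_0)|\leq1/R_2$. Inserting this in \eqref{eq:product}, we find
$$
\frac{a}{R_1^2}+\frac{d_{0,1}}{R_1}+d_{1,1}\leq\frac{c}{R_2^2}.
$$
The same argument with $x$ and $y$ exchanged gives
$$
\frac{c}{R_2^2}+\frac{d_{1,0}}{R_2}+d_{1,1}\leq\frac{a}{R_1^2}.
$$
Adding the two inequalities yields $d_{0,1}/R_1+d_{1,0}/R_2+2d_{1,1}\leq0$, contrary to \eqref{eq:G}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:radii}, $F$ is differentially transcendental over $\C(x)$. Hence so is $Q(x,0)=F(x)/(tc\,x^2)$.

Suppose that $W(Q,\partial_xQ,\dots,\partial_x^nQ)=0$ for some nonzero $W\in\C(x,y)[Z_0,\dots,Z_n]$. We may assume that the coefficients of $W$ are polynomials, not all divisible by $y$. Setting $y=0$ then gives a nontrivial differential equation for $Q(x,0)$, which is impossible. The assertions about $y$ follow by symmetry.\qed

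\begin{rem}
The conclusion persists under two other readings of the problem. Note that $Q$ converges for $|x|,|y|,|t|<1$, since $S(1,1)=1$.

(i) Fix $t\in(0,1)$ and a number $y_0$ with $|y_0|<1$. The polynomial $K(x,y_0)$ is nonzero, so \eqref{eq:kernel} shows that $Q(x,y_0)$ is differentially transcendental over $\C(x)$, like $F$.

(ii) Regard $t$ as an indeterminate. A nontrivial differential equation in $x$ or in $y$ with coefficients in $\C[x,y,t]$ would remain nontrivial at all but finitely many $t\in(0,1)$. So the trivariate series $Q(x,y,t)$ satisfies no such equation.
\end{rem}

\begin{thebibliography}{DHRS20}

\bibitem[BBMR21]{BBMR21}
O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel, \emph{Counting quadrant walks via Tutte's invariant method}, Comb. Theory \textbf{1} (2021), arXiv:1708.08215.

\bibitem[BDVR25]{BDVR25}
A.~Bostan, L.~Di~Vizio and K.~Raschel, \emph{Singular walks in the quarter plane and Bernoulli numbers}, arXiv:2504.13542 (2025).

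\bibitem[BMM10]{BMM10}
M.~Bousquet-M\'elou and M.~Mishna, \emph{Walks with small steps in the quarter plane}, Contemp. Math. \textbf{520} (2010), 1--39.

\bibitem[BMP03]{BMP03}
M.~Bousquet-M\'elou and M.~Petkov\v{s}ek, \emph{Walks confined in a quadrant are not always D-finite}, Theoret. Comput. Sci. \textbf{307} (2003), 257--276.

\bibitem[Bon26]{Bon26}
P.~Bonnet, \emph{Walks in the quadrant with interacting boundaries: genus zero case}, arXiv:2603.07827 (2026).

\bibitem[DHRS18]{DHRS18}
T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F.~Singer, \emph{On the nature of the generating series of walks in the quarter plane}, Invent. Math. \textbf{213} (2018), 139--203.

\bibitem[DHRS20]{DHRS20}
T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F.~Singer, \emph{Walks in the quarter plane: genus zero case}, J. Combin. Theory Ser. A \textbf{174} (2020), 105251, arXiv:1710.02848.

\bibitem[FIM17]{FIM17}
G.~Fayolle, R.~Iasnogorodski and V.~Malyshev, \emph{Random walks in the quarter plane}, second ed., Springer, 2017.

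\bibitem[H\"ol87]{Hol87}
O.~H\"older, \emph{Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. \textbf{28} (1887), 1--13.

\bibitem[HS08]{HS08}
C.~Hardouin and M.~F.~Singer, \emph{Differential Galois theory of linear difference equations}, Math. Ann. \textbf{342} (2008), 333--377.

\bibitem[Ish98]{Ish98}
K.~Ishizaki, \emph{Hypertranscendency of meromorphic solutions of a linear functional equation}, Aequationes Math. \textbf{56} (1998), 271--283.

\bibitem[MM14]{MM14}
S.~Melczer and M.~Mishna, \emph{Singularity analysis via the iterated kernel method}, Combin. Probab. Comput. \textbf{23} (2014), 861--888.

\bibitem[MR09]{MR09}
M.~Mishna and A.~Rechnitzer, \emph{Two non-holonomic lattice walks in the quarter plane}, Theoret. Comput. Sci. \textbf{410} (2009), 3616--3630.

\bibitem[Ost19]{Ost19}
A.~Ostrowski, \emph{Neuer Beweis des H\"olderschen Satzes, da{\ss} die Gammafunktion keiner algebraischen Differentialgleichung gen\"ugt}, Math. Ann. \textbf{79} (1919), 286--288.

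\end{thebibliography}
\end{document}
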